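\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}

\title{\large \textbf{A SHORT PROOF THAT PLANAR MULTICUT WITH\\
TERMINALS ON THE OUTER FACE IS FPT}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Th}{Theorem}

\begin{document}

\maketitle

\begin{abstract}
In the \emph{minimum multicut problem}, each of $k$ source-sink pairs of an
edge-weighted graph must be disconnected by deleting edges of least total
weight. Bentz proved that this problem is FPT with respect to $k$ when the
graph is planar and every source and sink is on its outer face.

We give a short proof of this theorem. Join one new vertex to all sources and
sinks. Whether a set of edges is a multicut then depends only on how its dual
edges connect the at most $2k$ faces around the new vertex. It is therefore
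enough to try every partition of these faces, and to take one minimum Steiner
tree per class. The same proof applies whenever each source shares some face
with its own sink. In the outer-face case, two standard refinements give the
running time $O(16^k n)$ on $n$ vertices, which answers a question of Bentz.
\end{abstract}

\section{Introduction}\label{sectIntro}

Let $G=(V,E)$ be an undirected graph with $n$ vertices, nonnegative edge
weights $w$, and $k$ pairs $(s_i,s'_i)$ of vertices, where $s_i\neq s'_i$. The
sources $s_i$ and sinks $s'_i$ are the \emph{terminals}; different pairs may
share a terminal. A set $S\subseteq E$ \emph{separates} two vertices if they
lie in different components of $G-S$, and it is a \emph{multicut} if it
separates $s_i$ from $s'_i$ for every $i$. The \emph{minimum multicut problem}
(\textsc{MinMC}) asks for a multicut of least weight. We look for an algorithm
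that is FPT with respect to $k$, that is, one running in time $f(k)n^{O(1)}$
for a computable function $f$.

\textsc{MinMC} is \textbf{APX}-hard in general graphs already for
$k=3$~\cite{Dahlhaus}, and in stars when $k$ is unbounded~\cite{GVY}. In planar
graphs it can be solved in polynomial time for each fixed $k$~\cite{CdV}, but
the \emph{Exponential Time Hypothesis} (ETH) excludes an FPT
algorithm~\cite{Marx}.

Suppose now that $G$ is planar and that all terminals are on its outer face.
For this case Bentz gave first a polynomial algorithm for fixed
$k$~\cite{Bentz09}, and then an FPT algorithm, with running time
$2^{O(k\log k)}n\log n$~\cite{Bentz19}. His proof of the latter result, the
only one we know in the literature, studies how the closed dual curves of an
optimal solution are nested. It singles out certain outermost clusters of
terminals, separates them with the multiterminal cut algorithm of Chen and
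Wu~\cite{ChenWu}, and recurses on the remaining pieces.

In this paper, we replace that analysis by one exchange argument, valid for
every set of edges, optimal or not. Clusters, nested curves, the recursion on
pieces and the algorithm of~\cite{ChenWu} all disappear, and so does the
preliminary reduction to 2-connected graphs with distinct terminals. The proof
of the theorem relies only on cut-cycle duality and on Dijkstra's algorithm.

The ingredients have precedents. Chen and Wu~\cite{ChenWu} showed that, when
\emph{all} the outer terminals must be separated from one another, an optimal
solution is a Steiner tree in a modified dual, which is essentially our graph
$H$ below. Lemma~\ref{lemTest} adapts the known dual description of multicuts
for instances that stay planar when all the edges $s_is'_i$ are
added~\cite{GKS,KMZ}. Exchanging parts of a dual solution for Steiner trees is
also central to the approximation scheme of Cohen-Addad, Colin de Verdi\`ere
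and de Mesmay~\cite{CCM}, where the homotopy of the trees has to be controlled.

The closest idea is due to Pal~\cite{Pal}, who proposed a reduction from the
outer-face case to Steiner forest, with approximation as his goal. Although he
does not discuss it, solving that Steiner forest instance exactly is another
route to an FPT algorithm. His construction cuts the outer boundary into two
arcs for each pair, and attaches a new vertex to each arc by heavy edges, whose
use must then be limited. It also needs every multicut to contain a dual path
between opposite arcs, which is stated in~\cite{Pal} with an argument for the
converse only. Our proof needs neither arcs nor heavy edges. In fact it never
uses the order of the terminals along the outer face, and for this reason it
extends to terminals on many faces (Section~\ref{sectExt}).

We assume throughout that $k\geq 1$ and that $G$ is simple, connected and given
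with its embedding. Nothing is lost: we may delete loops, merge parallel edges
by adding their weights, and treat each component separately with the pairs it
contains. Additions and comparisons of weights count as single steps.

\section{A separation test using planar duality}\label{sectDual}

Place a new vertex $z$ in the outer face of $G$, and join it to every terminal
without crossings. Call the resulting plane graph $G^+$, and let $Z$ be the set
of new edges. Let $D$ be the dual of $G^+$: its vertices are the faces of
$G^+$, and each edge $e$ of $G^+$ gives an edge $e^*$ between the faces on the
two sides of $e$. We write $F^*=\{e^*:e\in F\}$. A set of edges \emph{connects}
a set of vertices if it contains a path between any two of them.

Let $B$ be the set of faces of $G^+$ incident with $z$. Then
\[
|B|\leq \deg(z)\leq 2k,
\quad\text{and every edge of $Z^*$ has both ends in $B$.}
\]

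Recall that a \emph{bond} of a connected graph is an inclusion-wise minimal set
of edges whose removal disconnects it. We use the classical duality between
cuts and cycles~\cite[Section~4.6]{Diestel}: \emph{for a connected plane graph
and its dual, the bonds of either graph correspond exactly to the cycles of the
other}. Loops and pairs of parallel edges count as cycles here.

\begin{Lemma}\label{lemTest}
Fix $i$, and let $e=zs_i$ and $Z_i=Z\setminus\{zs_i,zs'_i\}$. A set
$S\subseteq E$ separates $s_i$ from $s'_i$ in $G$ if and only if
$S^*\cup Z_i^*$ connects the ends of $e^*$.
\end{Lemma}

\begin{proof}
Let $F=S\cup Z_i$. The graph $G^+-F$ is $G-S$ together with the path
$s_i\,z\,s'_i$. Hence $S$ separates $s_i$ from $s'_i$ in $G$ if and only if
$F\cup\{e\}$ separates the ends of $e$ in $G^+$. This holds if and only if
$F\cup\{e\}$ contains a bond through $e$: a minimal set separating the ends of
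$e$ is such a bond, and every such bond separates them. By duality, the last
condition says that $F^*\cup\{e^*\}$ contains a cycle through $e^*$, that is,
that $F^*$ connects the ends of $e^*$.
\end{proof}

\section{A reformulation using partitions}\label{sectPart}

For $S\subseteq E$, let $\Pi(S)$ be the partition of $B$ in which two faces
belong to the same class exactly when $S^*$ connects them. Our key lemma says
that this partition is all we need to know about $S$.

\begin{Lemma}\label{lemExchange}
Let $S,R\subseteq E$, and suppose that $R^*$ connects each class of $\Pi(S)$.
Then $R$ separates every pair $(s_i,s'_i)$ that $S$ separates.
\end{Lemma}

\begin{proof}
Suppose that $S$ separates $s_i$ from $s'_i$. By Lemma~\ref{lemTest}, some path
$P$ in $S^*\cup Z_i^*$ joins the ends of $(zs_i)^*$. The ends of $P$, and those
of all edges of $Z_i^*$, are in $B$. So each maximal subpath of $P$ contained
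in $S^*$ has both ends in $B$, and therefore in one class of $\Pi(S)$. Replace
each of these subpaths by a path in $R^*$ with the same ends. The result is a
walk in $R^*\cup Z_i^*$ joining the ends of $(zs_i)^*$. By Lemma~\ref{lemTest}
again, $R$ separates $s_i$ from $s'_i$.
\end{proof}

Let $H$ be obtained from $D$ by deleting the edges of $Z^*$, and give each
remaining edge $e^*$ the weight $w(e)$. This graph has $O(n)$ vertices and
edges. It is connected, by duality, because the star $Z$ contains no cycle. For
every nonempty $A\subseteq B$, fix a minimum Steiner tree $\tau(A)$, by which
we mean any minimum-weight set of edges of $H$ connecting $A$. For every
partition $\Pi$ of $B$, define $S_\Pi\subseteq E$ by
\[
S_\Pi^*=\bigcup_{A\in\Pi}\tau(A).
\]

\begin{Corollary}\label{corOpt}
If $S$ is an optimal multicut, then so is $S_{\Pi(S)}$.
\end{Corollary}

\begin{proof}
It is a multicut by Lemma~\ref{lemExchange}. Each class $A$ of $\Pi(S)$ lies in
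its own component of the graph $(V(H),S^*)$, and that component weighs at least
$w(\tau(A))$. Thus
$w(S_{\Pi(S)})\leq\sum_{A\in\Pi(S)}w(\tau(A))\leq w(S)$.
\end{proof}

\section{Assembling the algorithm}\label{sectAlgo}

It remains to compute the trees $\tau(A)$. This is done by the textbook
algorithm of Dreyfus and Wagner~\cite{DW}, in the form given by Erickson, Monma
and Veinott~\cite{EMV}. It does not use planarity, and we recall its proof only
to keep the paper self-contained.

\begin{Lemma}[\cite{DW,EMV}]\label{lemSteiner}
Minimum Steiner trees $\tau(A)$ for all nonempty $A\subseteq B$ can be found in
time $O(9^k n)$, plus at most $4^k$ single-source shortest path computations in
$H$ with one extra vertex.
\end{Lemma}

\begin{proof}
Let $d$ denote distance in $H$, and let $c(A,v)$ be the least weight of a set
of edges of $H$ connecting $A\cup\{v\}$. Then $c(\{a\},v)=d(a,v)$. For
$|A|\geq2$, we claim that $c(A,v)=\min_u\,(d(v,u)+g_A(u))$, where
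\[
g_A(u)=\min_{\emptyset\neq A'\subsetneq A}
\bigl(c(A',u)+c(A\setminus A',u)\bigr).
\]
Taking unions gives ``$\leq$''. For ``$\geq$'', take a tree attaining $c(A,v)$,
root it at $v$, and let $u$ be the lowest common ancestor of $A$. If $u\in A$,
put $A'=\{u\}$. Otherwise, choose a child of $u$ whose subtree meets $A$, and
let $A'$ be the part of $A$ in that subtree. In both cases
$\emptyset\neq A'\subsetneq A$. The tree paths from $u$ to $v$, from $u$ to
$A'$, and from $u$ to $A\setminus A'$ form three disjoint sets of edges, which
proves the claim.

Process the sets $A$ by increasing size. Computing $g_A$ takes time
$O(2^{|A|}n)$, which sums to $O(3^{|B|}n)$. The values $c(A,\cdot)$ are then
the distances from an extra vertex joined to each $u$ by an edge of length
$g_A(u)$. Finally, tracing back the choices made for $c(A,a)$, for any
$a\in A$, yields $\tau(A)$ as a union of $O(|A|)$ paths, in time $O(|A|n)$.
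\end{proof}

The whole algorithm now reads as follows.

\medskip
\underline{\textbf{Algorithm} $\mathcal{A}$}

\textbf{Input:} A connected edge-weighted plane graph $G$, with $k$ pairs
$(s_i,s'_i)$ on its outer face.

\textbf{Output:} A multicut of minimum weight.

\begin{itemize}
\item Build $H$ and $B$, and compute $\tau(A)$ for all nonempty $A\subseteq B$.
\item For each partition $\Pi$ of $B$, form $S_\Pi$, and test whether it is a
multicut by computing the components of $G-S_\Pi$.
\item Return the lightest set that passes the test.
\end{itemize}

Only multicuts pass the test, and by Corollary~\ref{corOpt} one of the sets
tested is an optimal multicut. So the algorithm is correct. Its running time is
the sum of two terms:
\begin{enumerate}
\item Building $H$ and all the trees takes time $O(9^kn+4^kn\log n)$, by
Lemma~\ref{lemSteiner} and Dijkstra's algorithm.
\item There are at most $(2k)^{2k}$ partitions, and each takes time $O(kn)$.
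\end{enumerate}
The total is $O\bigl((2k)^{2k+1}n+4^kn\log n\bigr)$. This completes the proof
of Bentz's theorem:

\begin{Th}[\cite{Bentz19}]\label{thMain}
\textsc{MinMC}, parameterized by the number $k$ of source-sink pairs, is FPT on
planar graphs whose outer face contains all the terminals.
\end{Th}

\section{Extensions and open questions}\label{sectExt}

Bentz~\cite{Bentz19} asked whether linear time can be reached for every fixed
$k$. Two standard tools, neither of which was needed above, give a positive
answer.

\begin{Corollary}\label{corLinear}
Under the assumptions of Theorem~\ref{thMain}, \textsc{MinMC} can be solved in
time $O(16^kn)$.
\end{Corollary}

\begin{proof}
Since $G$ is connected, $Z$ is a bond of $G^+$. So $Z^*$ is a cycle with vertex
set $B$, and it bounds the face of $D$ containing $z$. Let $a,b,a',b'$ be
distinct vertices occurring in this order on the cycle. Every $a$--$a'$ path in
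$D$ meets every $b$--$b'$ path: otherwise, closing the first path through that
face would give a Jordan curve that separates $b$ from $b'$ and avoids the
second path. Hence $\Pi(S)$ is always \emph{non-crossing}: it never has $a,a'$
in one class and $b,b'$ in another.

By Corollary~\ref{corOpt}, it therefore suffices to try the non-crossing
partitions of $B$. They are counted by the Catalan number of order
$|B|$~\cite{Kreweras}, which is at most
$\frac{1}{2k+1}\binom{4k}{2k}\leq 16^k/(2k+1)$. With $B$ numbered along the
cycle, each is determined by marking the first and the last element of every
class, so they can be listed in time $O(4^{|B|}|B|)$. Listing and testing them
thus takes time $O(16^kn)$.

Next, Tazari and M\"uller-Hannemann~\cite{TMH} proved that, in any fixed proper
minor-closed class of graphs, single-source shortest paths with nonnegative
lengths can be computed in linear time. Since $H$ is planar, $H$ with one extra
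vertex has no $K_6$ minor. After discarding loops and all but the lightest of
any parallel edges, we can use their algorithm in Lemma~\ref{lemSteiner}, which
then takes time $O(9^kn)$.
\end{proof}

We have not tried to optimize the base $16$, but an exponential dependence on
$k$ is necessary under the ETH. Indeed, the vertex covers of a graph with $k$
edges are the multicuts of a star having one leaf per vertex and one pair per
edge~\cite{GVY}, and the ETH rules out finding a minimum vertex cover in time
$2^{o(k)}n^{O(1)}$~\cite{IPZ}.

Our proof also gives more than Theorem~\ref{thMain}, because different pairs
need not use the same face.

\begin{Corollary}\label{corFaces}
\textsc{MinMC} is FPT with respect to $k$ on plane graphs in which, for every
$i$, some face is incident with both $s_i$ and $s'_i$.
\end{Corollary}

\begin{proof}
Assign each pair to such a face. In each face used, place a new vertex and join
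it to the terminals of the pairs assigned to that face. Let $Z$ be the set of
all new edges, and $B$ the set of faces incident with a new vertex. Again
$|B|\leq|Z|\leq2k$, and all edges of $Z^*$ have their ends in $B$. Reading $z$
as the new vertex in the face assigned to pair $i$, the proofs of
Lemmas~\ref{lemTest} and~\ref{lemExchange} are unchanged, since the other new
vertices are isolated in $G^+-F$. The graph $H$ may now be disconnected. We
apply Lemma~\ref{lemSteiner} in each of its components, and skip the partitions
having a class that meets two components. No partition $\Pi(S)$ is skipped, so
Corollary~\ref{corOpt} and the analysis of Algorithm $\mathcal{A}$ still hold.
\end{proof}

Moreover, Lemma~\ref{lemExchange} holds pair by pair. Hence \emph{partial}
\textsc{MinMC}, in which only a prescribed number of the pairs must be
separated, is solved within the same time bounds by changing the test applied
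to $S_\Pi$.

Finally, Corollary~\ref{corFaces} and the lower bound of~\cite{Marx} suggest an
intermediate question, which we do not settle here. Is planar \textsc{MinMC}
still FPT with respect to $k$ when all the pairs but one have their source and
sink on a common face?

\end{document}
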